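\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}

\begin{document}

\title{Reflections of continued fractions and the Hausdorff dimension of $M\setminus L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ and $M$ be the classical Lagrange and Markov spectra. We prove that $\dim_H(M\setminus L)<0.775$, improving the bound $0.796445$ of Matheus, Moreira, Pollicott and Vytnova. The sequences which produce $M\setminus L$ are organized into binary trees whose edges are labelled by rational numbers. A reflection argument shows that these labels cannot have palindromic expansions of even length, and this removes most of the short edges.
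\end{abstract}
\maketitle

\section{Introduction}

The Lagrange spectrum $L$ records how well irrational numbers can be approximated by rationals, and the Markov spectrum $M$ records the minima of indefinite binary quadratic forms. Perron expressed both through continued fractions. For a bi-infinite sequence $a=(a_i)$ of positive integers, put
\[
\lambda_i(a)=[a_i;a_{i+1},\dots]+[0;a_{i-1},a_{i-2},\dots],\qquad m(a)=\sup_{i\in\mathbb Z}\lambda_i(a).
\]
Then $M$ consists of the finite values of $m(a)$, and $L$ of the finite values of $\limsup_{i\to+\infty}\lambda_i(a)$. Both sets are closed and $L\subset M$; see \cite{CF}. They agree below $3$ by the work of Markov, and Freiman \cite{Fr75} proved that they contain the half-line starting at $c_F=4.527829\dots$.

Freiman \cite{Fr68} also discovered that $M\setminus L\neq\varnothing$. Matheus and Moreira \cite{MM} showed that this set has Hausdorff dimension less than one. The upper bound was lowered to $0.8823$ by Pollicott and Vytnova \cite{PV}, and Matheus, Moreira, Pollicott and Vytnova \cite[Theorem 3.1]{MMPV} obtained
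\[
0.537152<\dim_H(M\setminus L)<0.796445.
\]
Erazo, Jeffreys and Moreira \cite{EJM} have since raised the lower bound to $0.594561$. To our knowledge the upper bound has not been improved. Our main result, Theorem~\ref{t.main}, is
\[
\dim_H(M\setminus L)<0.775.
\]

To place this in context, let
\[
\Sigma_t=\{a:m(a)\le t\},\qquad K_t=\{[0;a_1,a_2,\dots]:a\in\Sigma_t\},\qquad D(t)=\dim_H K_t.
\]
Near $t$, the set $M\setminus L$ is covered by sums of $K_t$ with thin sets. On certain ``good intervals'' the thin sets contribute nothing \cite{EJM}. If this held everywhere, we would have $\dim_H(M\setminus L)\le D(c_F)<0.71$. We do not prove that stronger statement.

The covering by sums, and the device of inserting a harmless continuation between two admissible ones, come from \cite{MM,MMPV}. The relevance of palindromes to $M\setminus L$ goes back to Berstein and Flahive; see \cite[Chapter 3]{CF} and \cite{EJM}. Reflected continuations appear in some special cases in \cite{MM,MMPV}, and our Lemma~\ref{l.reflect} is a variant of a minimization lemma of \cite{MMV}. The new ingredient is Lemma~\ref{l.wall}. It attaches to each edge of the thin set a rational number, which nearly determines $t$ from the past and which is subject to a palindrome obstruction.

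In \S\ref{s.bound} we state the theorem and reduce it to an inequality between weights on a tree. We verify this inequality region by region in \S\ref{s.regions}, and \S\ref{s.open} discusses what remains open. The dimensions of the Gauss--Cantor sets are quoted from \cite{MMPV}. Our own numerical inequalities can be checked with a pocket calculator.

\section{Upper bound on $\dim_H(M\setminus L)$}\label{s.bound}

\begin{theorem}\label{t.main}
We have $\dim_H(M\setminus L)<0.775$. Moreover, if $[t_0,t_1]$ is contained in $[4.217,4.3237]$ or in $[4.434,4.459]$, then $\dim_H\big((M\setminus L)\cap[t_0,t_1)\big)\le D(t_1)$.
\end{theorem}

\subsection{Preliminaries}\label{ss.prelim}
We use the following published results.
\begin{itemize}
\item[(A)] $\dim_H((M\setminus L)\cap(-\infty,3.92))<0.7272$ \cite[\S3]{MMPV}.
\item[(B)] The interval $[4.5251,4.5279)$ is good in the sense of \cite{EJM}. Hence, at each point $t$ of $M\setminus L$ in this interval which is not isolated in $M$, the local dimension of $M\setminus L$ is $D(t)$ \cite[Theorems 1.1 and 1.2]{EJM}.
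\item[(C)] The Gauss--Cantor sets defined by the forbidden words of Table~\ref{tab.main} have dimensions at most those listed there. The set with digits at most $4$ which avoids $14,41,24,42$ has dimension at most $0.709394$ \cite[Table 6]{MMPV}. The set with digits $1,2$ has dimension greater than $0.53$ \cite[\S2.1]{MMPV}.
\end{itemize}

\begin{table}[ht]
\begin{tabular}{|c|c|l|l|l|}
\hline
$(t_0,t_1]$ & Digits & Forbidden words (with transposes) & Dimension & $\sigma$\\ \hline
$(3.92,4.029]$ & $\le3$ & $131,\ 313,\ 2312$ & $0.643354$ & $0.25$\\
$(4.029,4.1673]$ & $\le3$ & $1313,\ 1312,\ 13111$ & $0.669416$ & $0.21$\\
$(4.1673,4.217]$ & $\le3$ & $1313,\ 1312$ & $0.677846$ & $0.194$\\
$(4.217,4.3237]$ & $\le3$ & $1313,\ 21312$ & $0.691289$ & any $\sigma>0$\\
$(4.3237,4.387]$ & $\le3$ & $31313,\ 31312,\ 21312,$ & $0.694718$ & $0.1605$\\
 & & $1313111,\ 3131112,\ 3131113$ & & \\
$(4.387,4.4125]$ & $\le3$ & $31313,\ 31312,\ 121312$ & $0.697493$ & $0.1545$\\
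$(4.4125,4.495]$ & $\le3$ & $31313$ & $0.704213$ & $0.1415$\\
$(4.495,4.5251]$ & $\le4$ & $14,\ 24,\ 343,\ 31313$ & $0.704700$ & $0.1405$\\ \hline
\end{tabular}
\medskip
\caption{Upper bounds for $D(t_1)$, and the exponents $\sigma$ used in \S\ref{s.regions}.}\label{tab.main}
\end{table}

From now on $3.92<t\le4.5251$. A bar denotes infinite repetition. The value of a word $V=v_0v_1\dots$ is $[V]=[v_0;v_1,\dots]$, and words are ordered by their values. Let $I(w)$ be the convex hull of the numbers $[0;w,V]$ with $V\in\{1,2,3\}^{\mathbb N}$. Its endpoints are given by $V=\ov{13}$ and $V=\ov{31}$; see Table~\ref{tab.I}.

\begin{table}[ht]
\begin{tabular}{|c|c||c|c||c|c|}
\hline
$31$&$[0.26376,0.28104]$&$23$&$[0.43357,0.44175]$&$122$&$[0.70222,0.70945]$\\
$32$&$[0.29055,0.29778]$&$113$&$[0.55825,0.56643]$&$121$&$[0.71896,0.73624]$\\
$33$&$[0.30244,0.30640]$&$112$&$[0.57595,0.59046]$&$133$&$[0.76546,0.76779]$\\
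$21$&$[0.35825,0.39090]$&$111$&$[0.60910,0.64175]$&$132$&$[0.77055,0.77487]$\\
$22$&$[0.40954,0.42405]$&$123$&$[0.69360,0.69756]$&$131$&$[0.78061,0.79129]$\\ \hline
\end{tabular}
\medskip
\caption{Words $w$ and intervals containing $I(w)$.}\label{tab.I}
\end{table}

A sequence in $\Sigma_t$ has digits at most $4$. Since $4+\frac13+\frac15>t$, the neighbours of a $4$ are $3$ or $4$. Hence a tail $[0;a_i,a_{i+1},\dots]$ lies in $[0.2318,0.2364]$ if $a_i=4$, and in $[0.26376,0.79129]$ otherwise. Tails beginning with $2$, $11$ or $12$ lie in $I(2)$, $I(11)$ or $I(12)$, respectively. It follows that:
\begin{itemize}
\item the words $343$, $433$, $334$, $434$ and $31313$ never occur;
\item $432$ occurs only if $t>4.52$;
\item if $t\le4.495$, only the constant sequence contains a $4$.
\end{itemize}
By Table~\ref{tab.I}, each word in a row of Table~\ref{tab.main} forces some $\lambda_i>t_1$. For example, $1313$ forces a value at least $3+0.55825+0.76546>4.3237$. Thus the fourth column bounds $D(t_1)$.

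Two facts will be used constantly. First, if all digits are at most $4$, then $\lambda_i<3.67$ wherever the digit is $1$ or $2$. Second, if we fix the digits up to position $n$ and vary $\theta=[a_{n+1};a_{n+2},\dots]$, then
\begin{equation}\label{e.mono}
\text{for $i\le n+1$, $\lambda_i$ increases with $\theta$ if $n+1-i$ is even, and decreases otherwise.}
\end{equation}

\subsection{Trapped pasts and their trees}
A one-sided infinite word is \emph{tame} if all but finitely many of its digits are $1$ or $2$. A \emph{past} is a left-infinite word $\alpha$. A continuation $v$ of $\alpha$ is \emph{admissible} if $\alpha v\in\Sigma_t$. We say that $\alpha$ is \emph{trapped} at level $t$ if it has no tame admissible continuation. Finite extensions of trapped pasts are trapped. A \emph{node} is a trapped past having two admissible continuations with different first digits.

Let $\nu=\dots a_{n-1}a_n$ be a node. By \eqref{e.mono}, a word $d\,\ov1$ lying between two admissible continuations would be admissible, so there is no such word. Hence the possible first digits are two consecutive integers $k,k+1$, and $k$ must be followed by $1$. We call $k\in\{1,2,3\}$ the \emph{type} of $\nu$. The admissible continuations thus form two \emph{sides}:
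\[
\text{side A: }(k+1)\,V,\qquad\qquad \text{side B: }k\,1\,V.
\]
We identify a side with the set $\mathcal V$ of words $V$ which occur in it.

Put $\xi=[0;k+1,a_n,a_{n-1},\dots]$, so that $1-\xi=[0;1,k,a_n,a_{n-1},\dots]$. For types $1,2,3$, the number $\xi$ lies in $I(2)$, $I(3)$, $[0.2318,0.2364]$, respectively. The \emph{parameter} of a side is $x=\xi$ for A and $x=1-\xi$ for B. If the first digit of $V$ is given index $0$, then
\[
\lambda_i=[v_i;v_{i+1},\dots]+x_i\quad(i\ge0),\qquad\text{where } x_0=x,\quad x_{i+1}=\frac1{v_i+x_i}.
\]
We denote this quantity by $\lambda_i(x,V)$. A \emph{test} for $x$ is a tame word $W$ with $\lambda_i(x,W)\le t$ for all $i\ge0$.

\begin{lemma}\label{l.test}
Consider a side $\mathcal V$ of a node $\nu$, with parameter $x$. A word $W$ is smaller than every element of $\mathcal V$ in each of the following cases:
\begin{itemize}
\item[(a)] $W$ is a test for $x$;
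\item[(b)] $\nu$ is tame, the bi-infinite sequence obtained by putting $W$ on this side is symmetric about some $\gamma\in\frac12\mathbb Z$, and $\lambda_i(x,W)\le t$ for $0\le i\le\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
As $[V]$ increases, $[k+1;V]$ decreases to $k+1$ and $[k;1,V]$ increases to $k+1$. Suppose $W\ge V$ for some $V\in\mathcal V$. Then the continuation given by $W$ lies between two admissible ones. By \eqref{e.mono}, $\lambda_i\le t$ for all $i<0$; the extra digit $1$ on side B is harmless. In both cases we obtain a tame admissible continuation, a contradiction.
\end{proof}

Suppose that $\mathcal V$ has more than one element, and let $u$ be the longest common prefix of its elements. Following $u$ leads to a new node, the \emph{child} on this side. Let $k'$ be its type and write $[u,k'+1]=p/q$ in lowest terms. The \emph{growth} of the side is
\[
G=p+xq.
\]
The set $\mathcal V$ has elements both below and above $p/q$, so $p/q$ exceeds the value of every test. Using the test $3\ov2$ on side A and the test $\ov{21}$ on side B, we get
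\begin{equation}\label{e.crude}
G>4\ \text{ on side A},\qquad G>3.5\ \text{ on side B}.
\end{equation}

The nodes extending a given trapped past form a tree. Let $F$ be a \emph{weight} on this tree, that is, a function taking finitely many values, all positive. Given $\sigma>0$, the \emph{cost} of a side is $G^{-\sigma}F(\text{child})$, or $0$ if there is no child. We say that $\sigma$ is \emph{valid} for the tree if some weight satisfies
\begin{equation}\label{e.weight}
\text{cost of side A}+\text{cost of side B}\le F(\nu)\qquad\text{at every node }\nu.
\end{equation}
By \eqref{e.crude}, $\sigma=0.53$ is always valid, with $F=1$.

\begin{lemma}\label{l.box}
If $\sigma$ is valid for the tree of a trapped past $\alpha$, then $\{[0;v]:v\text{ admissible for }\alpha\}$ has upper box dimension at most $\sigma/2$.
\end{lemma}

\begin{proof}
For a node $\nu=\alpha e$ of type $k$, let $Q(\nu)$ be the product of the numbers $[a_i;a_{i-1},\dots]$ over the positions of $e\,(k+1)$ in $\alpha\, e\,(k+1)$. This product is unchanged if the final digit $k+1$ is replaced by $k\,1$. It is therefore multiplied by $G$ on passing to a child. It is also comparable to the denominator of $[0;e]$, so the continuations through $\nu$ lie in an interval of length $O(Q(\nu)^{-2})$.

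By \eqref{e.weight}, the sums of $Q^{-\sigma}$ over the successive generations are bounded. By \eqref{e.crude}, the nodes with $Q\le X$ belong to $O(\log X)$ generations, so there are $O(X^\sigma\log X)$ of them. A side without a child is a single point. Hence $O(X^\sigma\log X)$ intervals of length $O(X^{-2})$ cover the set.
\end{proof}

\begin{proposition}\label{p.reduce}
Let $3.92\le t_0<t_1\le4.5251$. Suppose that $\sigma$ is valid for the tree of every tame trapped past, at every level $t\in(t_0,t_1]$. Then
\[
\dim_H\big((M\setminus L)\cap[t_0,t_1)\big)\le D(t_1)+\sigma/2.
\]
\end{proposition}

\begin{proof}
Let $m\in(M\setminus L)\cap[t_0,t_1)$. By \cite[Chapter 1, Lemma 6]{CF} we may write $m=m(a)=\lambda_0(a)$. Choose $\varepsilon>0$ so that $t=m+3\varepsilon\le t_1$ and $[m-\varepsilon,t]\cap L=\varnothing$. Choose $N$ so that continued fractions with the same first $N$ digits differ by less than $\varepsilon/2$. Put
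\[
U=\{c: c_i=a_i\text{ for }|i|\le N\},\qquad Z=\{c\in U:m(c)=\lambda_0(c)\}\subset\Sigma_{m+\varepsilon}.
\]
There are only countably many cylinders, so it suffices to bound $\dim_H\lambda_0(Z)$. Joining the left half of $c'\in U$ to the right half of $c''\in U$ gives a Markov value at most $\max(m(c'),m(c''))+\varepsilon$.

No $c\in U\cap\Sigma_t$ has two tame halves. Indeed, sequences on $\{1,2\}$ have Markov value at most $\sqrt{12}$, so the periodic sequences with periods $c_{-n}\dots c_n$ would have Markov values tending to $m(c)$. This would give $m(c)\in L\cap[m-\varepsilon,t]$.

Suppose that some $c\in U\cap\Sigma_{m+2\varepsilon}$ has a tame half. After reversing all sequences if necessary, it is the left half. Then $\alpha=(c_i)_{i\le N}$ is tame and trapped at level $t$, and $(z_i)_{i>N}$ is admissible for $\alpha$ whenever $z\in Z$. By Lemma~\ref{l.box}, $\lambda_0(Z)\subset K_t+Y$ with $\ov{\dim}_BY\le\sigma/2$. The bound follows from $\dim_H(K_t\times Y)\le\dim_HK_t+\ov{\dim}_BY$.

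Otherwise, both $(a_i)_{i\le N}$ and $(a_{-i})_{i\le N}$ are trapped at level $m+2\varepsilon$. Applying Lemma~\ref{l.box} to both, with $\sigma=0.53$, gives $\dim_H\lambda_0(Z)\le0.53<D(t_1)$.
\end{proof}

\subsection{Reflections and walls}

\begin{lemma}\label{l.reflect}
Let $a\in\Sigma_t$, and suppose that $a_{j+1}\dots a_{j+2l}$ is a palindrome, with $l\ge0$. Let $a^*$ agree with $a$ up to position $j+2l$ and be symmetric about $j+l+\frac12$. Then $\lambda_i(a^*)\le t$ for $j\le i\le j+2l+1$.
\end{lemma}

\begin{proof}
Let $i'=2j+2l+1-i$. By symmetry, $\lambda_i(a^*)=\lambda_{i'}(a^*)$. Since $i$ and $i'$ have opposite parities, \eqref{e.mono} shows that one of $\lambda_i,\lambda_{i'}$ does not increase on passing from $a$ to $a^*$.
\end{proof}

From now on all nodes are tame. In particular, the digit $4$ is absent when $t\le4.495$.

Consider a side with a child, and let $u,k',p/q$ be as above. Of the two words $u\,(k'+1)$ and $u\,k'\,1$, let $b=b_0\dots b_{2r}$ be the one of odd length. Compute the numbers $x_i$ along $b$, and set
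\[
y_i=t-b_i-x_i,\qquad \Pi_i=\prod_{l<i}(b_l+x_l).
\]
Every infinite word beginning with $b$ exceeds $p/q$. The elements of $\mathcal V$ above $p/q$ are the words $bV'$, where $V'$ runs over one side $\mathcal V'$ of the child. That side has parameter $x'=x_{2r+1}$. Let $T$ be the largest of the words
\[
313\ov2,\qquad 3\ov1,\qquad 3\ov2,\qquad \ov{21}
\]
which is a test for $x'$. The last one is always a test.

\begin{lemma}\label{l.wall}
There is an even index $j\le2r$ with $b_j\ge3$ such that, for $w=b_{j+1}\dots b_{2r}$ and every $V'\in\mathcal V'$,
\begin{itemize}
\item[(a)] $[0;w,V']\le y_j<[0;w,T]$;
\item[(b)] $wV'$ does not begin with a palindrome of even length at least $|w|$.
\end{itemize}
In particular, $w$ is nonempty and is not a palindrome.
\end{lemma}

\begin{proof}
Fix $V^-\in\mathcal V$ below $p/q$. The tame word $bT$ exceeds $V^-$, so it is not a test for $x$. Let $j$ be the least index with $\lambda_j(x,bT)>t$. Then $b_j\ge3$, and $j\le2r$ because $T$ is a test for $x'$. Lemma~\ref{l.test} gives $T<V'$, so by \eqref{e.mono} we have $\lambda_i(x,bT)<\lambda_i(x,bV')\le t$ for odd $i\le 2r$. Thus $j$ is even, and (a) follows.

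Suppose that (b) fails. Reflect the bi-infinite sequence about the centre of the palindrome, as in Lemma~\ref{l.reflect}. This replaces $bV'$ by a word $bT^*$ with $\lambda_i(x,bT^*)\le t$ for all $i$ from $j$ up to the centre. In particular $\lambda_j(x,bT^*)<\lambda_j(x,bT)$, so $T^*>T$.

For even $i<j$, it follows that $\lambda_i(x,bT^*)<\lambda_i(x,bT)\le t$. For odd $i<j$ we have $i\le|u|$. Since $bT^*>V^-$ and both words begin with $u$, \eqref{e.mono} gives $\lambda_i(x,bT^*)<\lambda_i(x,V^-)\le t$. Now Lemma~\ref{l.test}(b) contradicts $bT^*>V^-$.
\end{proof}

We call this index $j$ the \emph{wall} of the side, and $\rho=[0;w]$ its \emph{label}. The denominator of $\rho$ is denoted by $R$. The word $w$ is the expansion of $\rho$ of even length. The expansion whose last digit exceeds $1$ ends with $k'+1$, so the label determines the type of the child. Both expansions occur in admissible sequences.

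Writing $w^{\rm tr}$ for the transpose of $w$, we have
\[
[0;w,V]=\rho+\frac1{R^2([V]+[0;w^{\rm tr}])},\qquad G=\Pi_jR\,(b_j+x_j+\rho).
\]
Here $[V']+[0;w^{\rm tr}]<[V']+x'\le t$. For the opposite estimate, we have $T\ge3\ov2$ if $x'<\frac12$, and $[0;w^{\rm tr}]\ge\frac12$ otherwise. When $t>4.3237$ we can say more:
\begin{itemize}
\item if $x'<\frac12$, then $T=313\ov2$ and $[0;w^{\rm tr}]\ge\frac3{13}$;
\item if $\frac12<x'<\frac23$, then $T\ge3\ov1$ and $[0;w^{\rm tr}]\ge\frac12$;
\item if $x'>\frac23$, then $T\ge3\ov2$ and $[0;w^{\rm tr}]\ge\frac23$.
\end{itemize}
Consequently, with $c=3.2$ in general and $c=4$ for $t>4.3237$,
\begin{equation}\label{e.pin}
\frac1{tR^2}<y_j-\rho<\frac1{cR^2},\qquad\qquad G>\Pi_j\Big(Rt-\frac1{cR}\Big).
\end{equation}
Lemma~\ref{l.wall}(a) also shows that $y_j\in I(w)$ when $t\le4.495$, and that
\begin{equation}\label{e.23}
\rho=\tfrac23\quad\Longrightarrow\quad 0.6936\le y_j<\begin{cases}0.6948&\text{if }t>4.029,\\0.6938&\text{if }t>4.3237.\end{cases}
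\end{equation}
Finally, $b_0\ge2$ always. For $t>4.029$, the tests $3\ov2$ on side A and $33\ov{12}$ on side B give $b_0\ge3$, and hence
\begin{equation}\label{e.Pi}
\Pi_2\ge4+x,\qquad \Pi_4\ge11+3x.
\end{equation}

\subsection{Exclusion of short edges}

\begin{lemma}\label{l.labels}
\begin{itemize}
\item[(a)] The label is none of $\frac12,\frac25,\frac35,\frac3{10},\frac7{10},\frac8{13},\frac{13}{17}$.
\item[(b)] If $t>4.3237$, it is none of $\frac79,\frac{17}{22},\frac{18}{23}$.
\item[(c)] If $t\le4.495$ or $j=0$, it is neither $\frac14$ nor $\frac34$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the word $w$ would be a palindrome. For $\frac34,\frac79,\frac{17}{22},\frac{18}{23}$ it is $13$, $1311$, $1322$, $131111$, respectively, so $w31$ is a palindrome. In these cases $3\ov1$ is a test for $x'$, so $V'$ begins with $31$ or $4$. The first possibility contradicts Lemma~\ref{l.wall}(b), and the second requires $w=13$ and $t>4.495$. The label $\frac14$ also requires a digit $4$. It remains to prove (c) for $j=0$ and $t>4.495$.

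Let $\rho=\frac14$. By \eqref{e.pin}, $4.229<b_0+x<4.262$, so $b_0=4$ and we are on side A of a node of type $3$. Reflect the past about the middle of the run of $4$'s ending at index $0$. The centre is negative, and the resulting word begins with $43$. It exceeds the elements of $\mathcal V$ beginning with $44$, contrary to Lemma~\ref{l.test}(b).

Let $\rho=\frac34$. By \eqref{e.pin}, $3.729<b_0+x<3.762$. Thus $b=313$, we are on side B of a node of type $2$, and $t<4.502$. Put $\eta=[0;\ov{1213}]=\sqrt5-\frac32$. Tameness gives $x\ne\eta$.

If $x>\eta$, then $x=[0;(1213)^l13\dots]$ for some $l\ge1$, because $14$ is forbidden. The word $31(3121)^l313$, which ends with $b$, is a palindrome with negative centre. Reflecting about this centre gives a word beginning with $b$, contrary to Lemma~\ref{l.test}(b).

If $x<\eta$, note that $V'$ is $\ov4$ or begins with $4^l31$. In the latter case $l$ is odd, by Lemma~\ref{l.wall}(b). Hence $[V']\ge[\ov4]=2+\sqrt5$. We use the identities
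\[
[0;3,1,3+\eta]+[\ov4]=\tfrac92=\eta+[3;1,3,\ov4],
\]
also observed in \cite{MMPV}. The first gives $t\ge x'+[V']>\frac92$. Continue $b$ by $4^N$, with $N$ even, and reflect about the middle of this run. For large $N$, the second identity gives $\lambda_0<\frac92$. We also have $\lambda_2<4.1$ and $\lambda_3<x'+[\ov4]\le t$, while the interior $4$'s give values below $4.48$. This again contradicts Lemma~\ref{l.test}(b).
\end{proof}

In particular, for $t\le4.495$ we have $R=3$ or $R\ge7$. Table~\ref{tab.labels} lists the remaining small labels greater than $\frac12$. It omits $\frac{15}{19}$, which would produce $31313$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|l|l|}
\hline
$w$ begins with & Range & Child of type 1 & Child of type 2\\ \hline
$11$ & $R\le16$ & $\frac58,\ \frac7{12},\ \frac9{16}$ & $\frac47,\ \frac7{11}$\\
$12$ & $R\le24$ & $\frac23,\ \frac57,\ \frac8{11},\ \frac{12}{17},\ \frac{13}{18},\ \frac{16}{23}$ & $\frac{11}{15},\ \frac{17}{24}$\\
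$13$ & $R\le29$ & $(\frac79),\ \frac{11}{14},\ (\frac{17}{22}),\ (\frac{18}{23})$ & $(\frac34),\ \frac{10}{13}$\\ \hline
\end{tabular}
\medskip
\caption{Small labels. Those in parentheses are subject to Lemma~\ref{l.labels}(b),(c).}\label{tab.labels}
\end{table}

\begin{lemma}\label{l.nochild}
A side with parameter $x$ has no child in each of the following cases:
\begin{itemize}
\item[(a)] $4.217<t\le4.3237$ and $x<\frac12$;
\item[(b)] $4.387<t\le4.4033$ and $0.641\le x\le0.642$;
\item[(c)] $4.434<t\le4.459$ and $x<\frac12$, or $4.434<t\le4.474$ and $\frac12<x<\frac23$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega$ be $3132$, $31213111$, $313111$, respectively. By Table~\ref{tab.I}, every word $\omega^n\ov1$ is a test. Hence $V\ge\ov\omega$ for all $V\in\mathcal V$, and it suffices to show that $V\le\ov\omega$.

In (a), $\ov\omega$ is the largest word on $\{1,2,3\}$ avoiding $3131$. In (b), we have $t-3-x<\min I(13)$, so $V$ begins with $3121$. The next parameter satisfies $x_4>0.7357$, so $t-3-x_4<\min I(12)$ and $V$ continues with $3111$. Then $x_8\in[0.641,0.642]$, and the argument repeats. In (c), $V$ begins with $313$ and $t-3-x_2<\min I(12)$, so $V$ continues with $111$. Then $x_6\in I(11)$, and the argument repeats.
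\end{proof}

\section{Construction of the weights}\label{s.regions}

We verify \eqref{e.weight} with the exponents of Table~\ref{tab.main}. Nodes have weight $1$ unless another weight is specified. Each cost is bounded in the same way: the range of $y_j$ restricts the label through \eqref{e.pin} and Tables~\ref{tab.I} and~\ref{tab.labels}, and then \eqref{e.pin} bounds $G$ from below. Superscripts A and B refer to the two sides of one node. If both have $b_0=3$, then
\begin{equation}\label{e.sum}
y_0^A+y_0^B=2t-7,\qquad y_0^A-y_0^B=1-2\xi.
\end{equation}

\subsection{The region $(3.92,4.029]$}
Here $\sigma=0.25$. We always have $G>11.65$, and $G>27.3$ unless $j=0$ and $R=3$. If both sides had $j=0$ and $R=3$, then $1-2\xi$ would be within $0.008$ of $0$ or $\frac13$. This is impossible for $\xi\in I(2)\cup I(3)$. The costs therefore add up to less than $0.542+0.438<1$.

\subsection{The region $(4.029,4.1673]$}
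Here $\sigma=0.21$. If $j\ge2$, then $G>51$. If moreover $y_0<0.76$, then $b$ does not begin with $313$, so $\Pi_j\ge7+2x$ and $G>90$. If $y_0<0.43$, it does not begin with $323$ either, so $\Pi_j\ge10+3x$ and $G>129$. For children of weight at most $1$, we get these bounds on the cost:
\[
\begin{array}{c|ccccc|ccc}
 &R\ge7&R\ge12&R\ge17&R\ge23&R\ge29&G>51&G>90&G>129\\ \hline
\text{cost}&0.497&0.443&0.412&0.387&0.369&0.438&0.389&0.361
\end{array}
\]
A side with $y_0>0.74$ costs at most $0.438$, because $\frac34$ is excluded and $\frac79$ would produce $3131$. Only sides with $j=0$ and $R=3$ need attention. They have $G>12.07$, so $G^{-\sigma}<0.593$.

\smallskip\noindent\emph{The label $\frac13$.} By \eqref{e.pin}, it occurs on side B of a node of type $2$, and $4.053<t<4.105$. Give the child weight $0.92$, so that the cost is less than $0.546$. The other side has $y_0>0.74$ by \eqref{e.sum}, and the total is less than $1$.

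The child has type $2$ and $\xi\in(0.2676,0.2708)$. Its side B costs less than $0.546$. On its side A we have $y_0>0.78$. Since $131$ is forbidden at these levels, $j\ge2$. The test $3\ov1$ gives $b_1=1$. If $j=2$, then $y_2\in(0.287,0.340)$ and $R\ge7$. Thus $G>120$ for every possible $j$, and the cost is less than $0.366$. The total at the child is less than $0.92$.

\smallskip\noindent\emph{The label $\frac23$.} By \eqref{e.23}, it occurs on side A of a node of type $1$, and $4.0518<t<4.1366$. The child has type $1$ and
\[
\xi=\frac{4+x}{11+3x}\in(0.36037,0.36094).
\]
The following table gives its weight. For each relevant side, it also gives the range of $y_0$ and the resulting bound on the cost.
\[
\begin{array}{c|c|c|c|c}
 &\text{Weight}&\text{Side B of the parent}&\text{Side A of the child}&\text{Side B of the child}\\ \hline
t\le4.06&0.92&(0.408,0.427):\ 0.443&(0.690,0.700):\ 0.389^*&(0.412,0.422):\ 0.443\\
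4.06<t\le4.07&0.84&0.497&(0.699,0.710):\ 0.412&(0.420,0.431):\ 0.412\\
4.07<t\le4.12&1&(0.445,0.547):\ 0.389&&\\
4.12<t&0.84&0.497&(0.759,0.777):\ 0.438&(0.480,0.498):\ 0.389
\end{array}
\]
The starred bound assumes that this side does not again have $j=0$ and label $\frac23$. If it does, it costs less than $0.546$, and \eqref{e.sum} gives $y_0^B\in(0.4143,0.4167)$. Side B then has $R\ge29$ or $j\ge2$, and the total is less than $0.546+0.369<0.92$. Thus \eqref{e.weight} holds in every case.

\subsection{The region $(4.1673,4.3237]$}
For $t\le4.217$ we use $\sigma=0.194$. No possible parameter $x$ is compatible with $j=0$ and $R=3$. On side A we have $y_0>0.7255$, so $R\ge11$ or $j\ge2$. Hence $G^A>45.8$ and $G^B>29.1$, and the total cost is less than $0.477+0.521<1$.

For $t>4.217$, side A has no child by Lemma~\ref{l.nochild}(a). Every $\sigma>0$ is then valid.

\subsection{Common estimates for $4.3237<t\le4.495$}\label{ss.common}
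At a wall, both $x_j$ and $y_j$ exceed $0.53$, so the wall is the middle of a word $131$.

On side A, the test $313\ov2$ shows that $b$ begins with $313$. Here $j\ne0$, and $j\ne4$ because $31313$ is forbidden. If $j\ge6$, then $\Pi_j\ge53+14x$ and $G>730$. If $j=2$, then $x_2\in I(132)$ for type $1$ and $x_2\in I(133)$ for type $2$.

On side B, $j\ge4$ gives $G>163$. If $j=2$, then $x_2\in[0.7806,0.7846]$ for type $1$ and $x_2\in[0.7869,0.7889]$ for type $2$. In that case $G>137$ unless the label is $\frac23$, which requires $t>4.474$.

Finally, $y_0^B-y_2^A=\xi-1/(4+\xi)$. The number $\xi$ avoids the gap between $I(31)$ and $I(32)$. It also avoids $(0.37125,0.37853)$, which lies between $I(212)$ and $I(211)$. Therefore
\begin{equation}\label{e.gap}
y_0^B-y_2^A\notin(0.048,0.057)\cup(0.1425,0.150).
\end{equation}

\subsection{The region $(4.3237,4.387]$}
Here $\sigma=0.1605$. On side A we have $y_2<0.622$. Either $j=2$ and the label is $\frac47$, with $G>128.8$ and cost less than $0.459$, or $G>221$ and the cost is less than $0.421$.

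Suppose first that side B does not have $j=0$ and label $\frac23$. Then $G^B>30.23$ and its cost is less than $0.579$. Unless it has $j=0$ and label $\frac58$ or $\frac57$, we have $G^B>47.5$ and the cost is less than $0.539$. It remains to exclude two pairs of labels.
\begin{itemize}
\item For $(\frac47,\frac58)$, \eqref{e.pin} gives $y_0^B-y_2^A\in(0.051,0.053)$.
\item For $(\frac47,\frac57)$, we have $y_2^A<[0;1,1,2,1,3,\ov2]<0.57638$ and $y_0^B\ge0.71896$. Together with \eqref{e.pin}, this gives $y_0^B-y_2^A\in(0.14258,0.144)$.
\end{itemize}
Both contradict \eqref{e.gap}.

Now let side B have $j=0$ and label $\frac23$, so that $G^{-\sigma}<0.664$. By \eqref{e.23}, the node has type $1$, $t<4.3356$, and the child has $\xi\in(0.3591,0.3592)$. At such a level, side A of any node of type $1$ has $y_2<0.566$. It therefore has $G>301$ and costs less than $0.401$.

If $t\notin(4.3344,4.3347)$, give the child weight $0.9$. The total at the parent is less than $0.598+0.401$. On side B of the child, $y_0\in(0.682,0.695)$ and $y_0\notin[0.6936,0.6938)$. Hence $R\ge23$ or $j\ge2$, and the cost is less than $0.479$. The total at the child is less than $0.9$.

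If $t\in(4.3344,4.3347)$, keep the weight $1$. The parent has $\xi\in(0.3589,0.3594)$, so $y_2^A\in(0.56378,0.56412)$. Then $3131132\ov{21}$ is a test for side A. With the upper bound on $y_2^A$, it forces all words on that side to begin with $31311322$. Thus $G^A>1622$, and the total is less than $0.664+0.306<1$.

\subsection{The region $(4.387,4.4125]$}
Here $\sigma=0.1545$. On side A we have $y_2\in(0.612,0.648)$, so $G>149$ and the cost is less than $0.462$. On side B, $y_0>0.745$ for type $1$ and $y_0\in(0.65,0.7189]$ for type $2$. Unless $j=0$ and the label is $\frac23$, we get $G>57$ and a cost less than $0.536$.

In the remaining case the node has type $2$ and $x\le0.7189$. Table~\ref{tab.I} improves this to $x\le0.70945$, so $t<4.4033$. Side B of the child has parameter $(7+2x)/(11+3x)\in[0.641,0.642]$, and Lemma~\ref{l.nochild}(b) applies to it. We may therefore give the child weight $\frac12$, and \eqref{e.weight} holds at both nodes.

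\subsection{The region $(4.4125,4.495]$}
Here $\sigma=0.1415$. Nodes of type $1$ receive a common weight $F_1$.

\subsubsection{The case $t\le4.459$, with $F_1=0.97$}
Consider a node of type $1$. On side A we have $y_2\in(0.637,0.689)$, so $G>211$. On side B we have $y_0>0.77075$, which excludes $\frac{10}{13}$ when $j=0$. The label $\frac{11}{14}$ would produce $31312$, which is forbidden at these levels. Thus $j=0$ implies $R\ge31$, and $G>136$ in all cases. The total is less than $0.469+0.500<0.97$.

Consider a node of type $2$. On side A, $y_2$ lies between $I(11)$ and $I(12)$, so $j\ge6$. The test $3131113\ov1$ shows that $b$ begins with $3131113$. If $j=6$, then $y_6>0.77$ and $R\ge13$. If $j\ge8$, then $\Pi_j>260$. In both cases $G>3200$, and the cost is less than $0.320$. Side B costs at most $0.97\cdot13.15^{-\sigma}<0.674$, the worst case being the label $\frac23$. The total is less than $1$.

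If in addition $t>4.434$, every $\sigma>0$ is valid, by Lemma~\ref{l.nochild}(c).

\subsubsection{The case $4.459<t\le4.474$, with $F_1=0.6$}
At a node of type $1$, side B has no child by Lemma~\ref{l.nochild}(c). Side A has $G>57$ and costs less than $0.6$.

At a node of type $2$, a side leading to type $1$ costs less than $0.6\cdot13^{-\sigma}<0.418$. If side A leads to type $2$, then $y_2\in(0.691,0.709)$ gives $G>456$. If side B does, then $y_0>0.722$ gives $G>57.9$. The total is less than $0.421+0.564<1$.

\subsubsection{The case $t>4.474$, with $F_1=0.9$}
At a node of type $1$, the word $313\ov2$ is a test on side B too, and $y_0^B>0.83$. Hence both sides have $j=2$ or $j\ge6$. In the latter case the cost is less than $0.394$. We have
\[
y_2^A\in(0.699,0.725),\qquad y_2^B\in(0.689,0.715),\qquad y_2^A-y_2^B<0.0141.
\]
Apart from $\frac23$ on side B, a label with $j=2$ has $R\ge7$ if it leads to type $1$, and $R\ge24$ if it leads to type $2$. These give $G>136.3$ and $G>467$, respectively, and the cost is less than $0.45$.

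If side B has $j=2$ and label $\frac23$, then $G^B>60.7$ and its cost is less than $0.5035$. In this case $y_2^A<0.7079$, so the two bounds for $R$ on side A improve to $17$ and $37$. They give $G>331$ and $G>721$, and a cost less than $0.3961$. The total is again less than $0.9$.

At a node of type $2$, we have $y_2^A\in(0.706,0.730)$ and $y_0^B>0.737$. Side A costs less than $0.423$, except for $j=2$ and label $\frac57$, where it costs less than $0.451$. Side B costs less than $0.502$, except for $j=0$ and label $\frac{10}{13}$, where it costs less than $0.563$. The two exceptions together would give $y_0^B-y_2^A\in(0.051,0.052)$, contrary to \eqref{e.gap}. So the total is less than $1$.

\subsection{The region $(4.495,4.5251]$}
Here $\sigma=0.1405$. Give nodes of types $1,2,3$ the weights $0.9$, $1$, $1.109$, with one exception: a child reached with $j=0$ and label $\frac{10}{13}$ has weight $0.898$. Put $\kappa=0.5545$. By \eqref{e.pin},
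\begin{equation}\label{e.kappa}
\text{the cost is at most }\kappa\,\Pi_j^{-\sigma}\ \text{ if } R\ge7,\ 15,\ 43\ \text{ for a child of type }1,\ 2,\ 3,\text{ respectively}.
\end{equation}
This applies whenever $w$ begins with $12$ and $\rho\ne\frac23$. In particular it applies when $b$ begins with $313$, $j=2$ and $x\le0.73624$, since then $y_2>0.706$ and $31313$ is forbidden.

Suppose that $x\le0.7$ and $b_0=3$. The test $313\ov1$ shows that $b$ begins with $3131$. We have $j\ne0$ because $y_0>0.795$, and $j\ne4$ because $b_4\le2$. If $j\ge6$, then $G>753$ and the cost is less than $0.438$. Thus
\begin{equation}\label{e.H}
x\le0.7\ \text{ and }\ b_0=3\quad\Longrightarrow\quad\text{the cost is at most }\kappa(4+x)^{-\sigma}.
\end{equation}

\smallskip\noindent\emph{Type 1 and the exceptional nodes.} At a node of type $1$, \eqref{e.H} bounds the total by $0.4510+0.4481<0.9$. An exceptional node has $\xi=[0;3,3,1,3,\dots]\in(0.3063,0.3064)$. Since $334$ is forbidden, \eqref{e.H} applies to both its sides and gives $0.4517+0.4463=0.898$.

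\smallskip\noindent\emph{Type 2.} If side A has $b_0=3$, it costs less than $0.453$. Otherwise $u$ begins with $44$, as $343$ is forbidden, and $u\ne44$ by Lemma~\ref{l.wall}. Since $433$ and $434$ are forbidden, the smallest growths leading to types $1,2,3$ come from $[4;4,3,2]$, $[4;4,3,1,3]$ and $[4;4,4,4]$. They are
\[
127+30x,\qquad 271+64x,\qquad 305+72x.
\]
In all cases side A costs less than $0.4924$.

On side B we have $y_0>0.758$. If $j=0$, then $w$ begins with $13$. The label $\frac{10}{13}$ costs at most $0.898\cdot58.41^{-\sigma}<0.5072$, and $\frac{11}{14}$ costs less than $0.504$. By Lemma~\ref{l.labels}, every other label has $R\ge30$, with $R\ge72$ if the child has type $3$. Its cost is less than $0.503$.

If $j\ge2$, the test $3\ov{12}$ shows that $b$ begins with $312$ or $313$. For $j=2$, \eqref{e.kappa} gives a cost less than $0.447$. For $j\ge4$ we have $\Pi_j\ge15+4x$. Then $G>238$, and $G>318$ if the child has type $3$, so the cost is less than $0.494$. The total at the node is less than $0.4924+0.5072<1$.

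\smallskip\noindent\emph{Type 3.} We show that each side costs at most $\kappa=1.109/2$. On side A, the case $b_0=3$ is covered by \eqref{e.H}. If $b_0=4$ and $j=0$, then $y_0\in(0.258,0.294)$. The label $\frac14$ is excluded, and the remaining labels of least denominator for the three types are $\frac27,\frac4{15},\frac{17}{64}$. Hence \eqref{e.kappa} applies. If $b_0=4$ and $j\ge2$, then $\Pi_j\ge13+3x$, so $G>183$ and the cost is less than $0.534$.

On side B we have $y_0\in(0.726,0.762)$. With the test $3\ov1$, this shows that $b$ begins with $311$ or $312$. If $j=0$, then $w$ begins with $12$ and \eqref{e.kappa} applies. Otherwise $j\ge4$, so $G>178$ and the cost is less than $0.536$.

\subsection{Proof of Theorem~\ref{t.main}}
We have shown that each exponent in Table~\ref{tab.main} is valid throughout its row. By Proposition~\ref{p.reduce},
\[
\dim_H\big((M\setminus L)\cap[3.92,4.5251)\big)\le0.694718+\frac{0.1605}2=0.774968,
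\]
the fifth row giving the largest bound. Below $3.92$ we use (A). On $[4.5251,4.5279)$, (B) and (C) give the bound $0.709394$, since $M$ has only countably many isolated points. There are no points of $M\setminus L$ beyond $c_F<4.5279$. This proves the first assertion.

For $t\in(4.217,4.3237]\cup(4.434,4.459]$, every $\sigma>0$ is valid. The second assertion follows from Proposition~\ref{p.reduce} by letting $\sigma\to0$. \qed

\section{Comments and open questions}\label{s.open}

\subsection{The bound $D(c_F)$}
Can the tree of a tame trapped past have a limit set of positive box dimension? A negative answer at all levels in $(3.92,4.5251]$ would remove the term $\sigma/2$ from Proposition~\ref{p.reduce}. By \eqref{e.pin} and \eqref{e.sum}, a node with two children requires two accurate approximations at once, and we expect that this cannot persist throughout a tree. We can exclude such coincidences for small denominators, as in \eqref{e.gap}, but we have no argument covering all of them.

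\subsection{Intervals in $L$}
Any interval contained in $L$ can be removed from the analysis. Yamada \cite{Ya} recently proved that $L$ contains $[4.51104888,4.52]$ and $[4.52173315,4.52762938]$, and Berstein conjectured that $[4.1,4.52]\subset L$. This conjecture would dispose of most of \S\ref{s.regions}. It would leave the region just below $4.1$, where Erazo, Matheus and Moreira \cite{EMM} have found gaps in both spectra.

\end{document}
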